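# Dual stochastic gauges: quantum simulations with proven error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic gauge simulations of interacting bosons are exact only if boundary terms vanish, and their sampling error is generally uncontrolled. We move the gauge from the density operator to the observable, and resolve both issues for driven, lossy Bose–Hubbard lattices. Above an explicit damping threshold, the estimator is unbiased and bounded, uniformly in time, lattice size and interaction strength. At weak driving, the cost stays polynomial at all times for arbitrarily strong hopping. For arbitrary parameters, including closed systems, correlations at any fixed time are obtained at a cost polynomial in the inverse error and independent of lattice size.

## 1. INTRODUCTION

In this paper we construct stochastic gauges whose accuracy can be proved. Drummond, Deuar, Corney and Kheruntsyan [1] map a bosonic Liouville equation onto weighted trajectories that contain arbitrary gauge functions. Their equations are exact on condition that the gauge removes all boundary terms. They give no bound on the sampling error, and their rule for finding a good gauge is a conjecture.

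We obtain proven error bounds for Bose–Hubbard master equations by sampling the observable instead of the state. The topics are:

- **Dual gauges:** a weighted jump process in which the Kerr interaction is integrated exactly, and boundary terms are excluded by an inequality.
- **Master equations:** a cost independent of time and lattice size, either at sufficient damping (Theorem 1) or at weak driving with any hopping (Theorem 2).
- **Quantum dynamics:** a polynomial cost at every fixed time, with no condition on the parameters (Theorem 3).

### 1.1 The problem: tails and weights

The positive-P method [2] develops tails that can bias its averages [3]. Drift gauges [4] control the tails, but their weight collects noise from every mode. The stable scheme of Carusotto, Castin and Dalibard [5] has a proven variance bound, which grows exponentially with time and with total particle number.

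For driven lattices, Deuar *et al.* [6] found an empirical stability region. With loss rate $\gamma$, interaction $U$ and drive $F$, it is $\gamma\gtrsim3U(F/U)^{0.30}$, crossing over to $\gamma\gtrsim U$ at weak drive. Neural-network gauges [7] lengthen the useful time further. Their exactness still rests on vanishing boundary terms, which are tested through necessary conditions.

### 1.2 Rigorous algorithms: how far do they reach?

Polynomial algorithms are known for spins at constant time [8] and for weakly interacting fermions [9]. These rely on bounded local operators. Bosonic light cones [10] reduce a local observable to a finite region, but solving that region directly has super-polynomial cost in two or more dimensions. Coherent-state propagation [11] needs few or weak Kerr gates.

With dissipation, González-García *et al.* [12] give an efficient sampler when both loss and incoherent gain exceed the hopping. Kuo *et al.* [13] treat incoherently pumped steady states with inverse-polynomially weak Kerr terms. Sampling is a stronger task than ours, but neither result covers a zero-temperature reservoir.

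Table 1 summarizes what is proved here. We know of no earlier algorithm with these guarantees for interacting bosons.

| Theorem | Condition | Times | Cost for error $\varepsilon$ |
|---|---|---|---|
| 1 | $8F\sqrt\delta+5J\le\gamma$, any graph | all | $O(\varepsilon^{-2})$, no bias |
| 2 | $\delta(F/\gamma)^2(1+J/\gamma)^{d+1}\le c_d$, on $\mathbb Z^d$ | all | $\mathrm{poly}(1/\varepsilon)$, deterministic |
| 3 | none, any graph | fixed | $\mathrm{poly}(1/\varepsilon)$ |

*Table 1. Cost of one correlation function, shown for a vacuum start with one-boson loss. Here $J$ is the total hopping from a site and $\delta=\min(1,|U|/\gamma)$. No entry depends on the number of sites.*

## 2. Phase-space representations

We consider $M$ modes on an arbitrary graph, with $\mathcal D[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$ and

$$\partial_t\rho=-i[H,\rho]+\sum_x\big(\gamma\mathcal D[a_x]+\kappa_x\mathcal D[a_x^2]\big)\rho ,\tag{1}$$

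$$H=\sum_{x,y}\omega_{xy}a_x^\dagger a_y+\sum_x\Big[\tfrac12U_xa_x^{\dagger2}a_x^2+i(f_xa_x^\dagger-f_x^*a_x)\Big].$$

Here $\omega$ is Hermitian, $U_x$ is real, and $\gamma,\kappa_x\ge0$. Put $\chi_x=\kappa_x+iU_x$ and

$$u=\max|\chi_x|,\qquad\kappa=\max\kappa_x,\qquad F=\max|f_x|,\qquad J=\max_x\sum_{y\ne x}|\omega_{xy}|.$$

A state has *radius* $r_0>0$ if $\langle A^\dagger A\rangle\le r_0^{2m}$ for every product $A$ of $m$ annihilation operators. Examples are coherent and number states with mean occupation at most $r_0^2$ on each site, and their mixtures. We assume the initial state has radius $r_0$.

As usual, $\rho(t)$ is the limit of evolutions truncated in the total number $\hat N$. Only the drive raises $\hat N$, and it is of order $\hat N^{1/2}$. Gronwall's inequality therefore bounds every moment of $\hat N$ on bounded time intervals, uniformly in the truncation. This justifies the Heisenberg equations used below.

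On normally ordered symbols, with $a\to\alpha$ and $a^\dagger\to\beta$, the adjoint of (1) is the positive-P generator

$$\mathcal L=\sum_x\Big[\Big(f_x-\tfrac\gamma2\alpha_x-i\sum_y\omega_{xy}\alpha_y-\chi_x\alpha_x^2\beta_x\Big)\partial_{\alpha_x}-\tfrac12\chi_x\alpha_x^2\partial_{\alpha_x}^2\Big]+\text{mirror}.\tag{2}$$

"Mirror" means exchanging $\alpha$ and $\beta$ and conjugating the coefficients.

Damping alone cannot give the usual diffusion for (2) a finite variance. Take one mode with $f=\kappa=0$, $U>0$ and initial amplitude $\alpha_0>0$. In terms of independent Wiener processes $B_1,B_2$, the standard equations have the log-normal solution [4]

$$n=\alpha\beta=\alpha_0^2e^{-\gamma t+\sqrt U(B_1-iB_2)},\qquad\ln\frac{|\alpha|}{\alpha_0}=-\frac{\gamma t}2+\frac{\sqrt U}2(B_1+B_2)+U\!\int_0^t\!\mathrm{Im}\,n\,ds .$$

Let $B_2$ stay, after time $t/3$, in a fixed interval where $\mathrm{Im}\,n\ge|n|/2$. Let $|B_1|\le1$ until $t/3$, and $B_1\ge L$ after $2t/3$. This event has probability $e^{-O(L^2)}$, and on it $\ln|\alpha|$ grows exponentially in $L$. Hence $\mathbb E|\alpha(t)|=\infty$ for every $t>0$ and every $\gamma$.

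We therefore sample (2) from the other side. Moment duality with Feynman–Kac weights [14], majorized branching processes [15] and Heisenberg-picture Monte Carlo for qubits [16] are established ideas. We also use the known solution of the damped Kerr oscillator and the idea of a damping basis [17]. As in Spohn's treatment of the BBGKY hierarchy [18], interactions among the operators already present are kept exactly. The new elements are the process below, its gauges, and the resulting uniform bounds.

### 2.1 Method in outline

The dual variable is $\lambda=(p_x,q_x,\zeta_x)_x$, with integers $p_x,q_x\ge0$ and $|\zeta_x|\le1$. It labels an operator and its expectation value:

$$O(\lambda)=\prod_xa_x^{\dagger p_x}\,\zeta_x^{\hat n_x}\,a_x^{q_x},\qquad G(\lambda,s)=\mathrm{Tr}[O(\lambda)\rho(s)].\tag{3}$$

Write $k_x=p_x+q_x$ and $k=\sum k_x$. The moment to be computed is a label $\lambda_0$ with all $\zeta_x=1$ and degree $k_0$.

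The one-site symbol of (3) is $\Phi=\beta^p\alpha^qe^{(\zeta-1)\alpha\beta}$. It satisfies

$$\partial_\zeta\Phi=\alpha\beta\Phi,\qquad\partial_\alpha\Phi=\big[q/\alpha+(\zeta-1)\beta\big]\Phi,$$

$$\big(\alpha^2\beta\partial_\alpha+\tfrac12\alpha^2\partial_\alpha^2\big)\Phi=\big[\tfrac12q(q-1)+q\zeta\alpha\beta+\tfrac12(\zeta^2-1)\alpha^2\beta^2\big]\Phi .$$

Inserting these in (2) gives the exact equation

$$\partial_sG=-VG+\sum_xv_x\,\partial_{\zeta_x}G+\sum_jc_j\,G(\lambda_j,s),\tag{4}$$

where

$$V=\sum_x\Big[\tfrac\gamma2k_x+i\omega_{xx}(q_x-p_x)+\tfrac12\chi_xq_x(q_x-1)+\tfrac12\chi_x^*p_x(p_x-1)\Big],$$

$$v_x=\gamma(1-\zeta_x)-b_x\zeta_x,\qquad b_x=\chi_xq_x+\chi_x^*p_x .$$

The jumps $\lambda\to\lambda_j$ leave $\zeta$ unchanged. With $y\ne x$, they are:

| Type | Change | Amplitude $c_j$ |
|---|---|---|
| (i) | remove $a_x$ | $q_xf_x$ |
| (ii) | replace $a_x$ by $a_y$ | $-iq_x\omega_{xy}$ |
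| (iii) | add $a_x^\dagger$ | $(\zeta_x-1)f_x$ |
| (iv) | add $a_x^\dagger$ and $a_y$ | $-i(\zeta_x-1)\omega_{xy}$ |
| (v) | add $a_x^{\dagger2}a_x^2$ | $\kappa_x(1-\zeta_x^2)$ |

Types (i)–(iv) also have mirror images, in which $\zeta_x$ is not conjugated.

No jump amplitude contains $U_x$. Also $\mathrm{Re}\,V\ge\gamma k/2$ and $\mathrm{Re}\,b_x\ge0$, so the flow $\dot\zeta=v$ preserves the unit disc.

A *dual gauge* is a function $h(\lambda,\tau)>0$ together with a clock rate

$$\Lambda\ \ge\ \sum_j|c_j|\,h(\lambda_j,\tau)/h(\lambda,\tau).\tag{5}$$

A path starts from $\lambda_0$ with weight $\Omega=1$ and runs for $0\le\tau\le t$. Between rings of the clock,

$$\frac{d\zeta_x}{d\tau}=v_x,\qquad\frac{d\Omega}{d\tau}=\Omega\Big[\Lambda-V+\frac{d\ln h}{d\tau}\Big],\tag{6}$$

where $h$ is differentiated along the flow. At a ring, jump $j$ is taken with probability $|c_j|h(\lambda_j)/[\Lambda h(\lambda)]$, and $\Omega$ is multiplied by $c_j/|c_j|$. With the remaining probability the path ends and $\Omega=0$. Define

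$$Y(\tau)=\Omega(\tau)\,\frac{G(\lambda(\tau),t-\tau)}{h(\lambda(\tau),\tau)},\qquad X=h_0Y(t),\qquad h_0=h(\lambda_0,0).\tag{7}$$

The estimator $X$ involves only the initial state. Equations (5)–(7) are the counterpart of the stochastic gauge equations of [1].

Only visited sites are stored, and there is no time step. We count arithmetic operations and elementary functions at unit cost. We assume that a neighbour $y$ of $x$ can be drawn with probability $|\omega_{xy}|/J$. We also assume that $G(\lambda,0)$ can be evaluated in polynomial time, as it can for product coherent and number states.

### 2.2 Removing the boundary terms

Two lemmas do this. The first uses the fact that interactions do not transport particles, as in [19].

**Lemma 1.** *Let $\dot R=F+(J-\gamma/2)R$ with $R(0)=r_0$. Then $\rho(s)$ has radius $R(s)$, and $|G(\lambda,s)|\le R(s)^k$ for every $\lambda$.*

*Proof.* Let $d_m$ be the largest value of $\langle A^\dagger A\rangle$ over products of $m$ annihilation operators. Apply (4) with $p=q$ and $\zeta=1$. Then $V$ is real and at least $\gamma m$. Also $v_x\le0$ and $\partial_{\zeta_x}G\ge0$, while jumps (iii)–(v) vanish. The Cauchy–Schwarz inequality gives, almost everywhere,

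$$\dot d_m\le m(2J-\gamma)d_m+2mF\sqrt{d_md_{m-1}} .$$

We have $d_0=1$. If $d_{m-1}\le R^{2m-2}$, the last term is at most $mF(d_m/R+R^{2m-1})$. The function $R^{2m}$ satisfies the resulting linear inequality with equality, so $d_m\le R^{2m}$ by induction.

Finally, $\prod\zeta_x^{\hat n_x}$ is a contraction. Cauchy–Schwarz then gives the bound on $G$. ∎

**Lemma 2.** *Suppose $|G(\lambda,t-\tau)|\le h(\lambda,\tau)$. Let $T\le t$ be a stopping time. Suppose that up to $T$, $|\Omega|$ is bounded by a constant and there are almost surely finitely many rings. Then $G(\lambda_0,t)=h_0\,\mathbb E\,Y(T)$.*

*Proof.* Between rings, $Y$ changes at the rate

$$(\Omega/h)\big[(\Lambda-V)G+v\cdot\partial_\zeta G-\partial_sG\big].$$

The rings contribute the mean rate

$$(\Omega/h)\Big[\sum_jc_jG(\lambda_j)-\Lambda G\Big].$$

These add to zero by (4). Thus $Y$, stopped at $T$ or at the $n$th ring, is a martingale. Since $|Y|\le|\Omega|$, bounded convergence lets us take $n\to\infty$. ∎

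A boundary term would be a failure of this last limit.

## 3. Master equation

In this section $\gamma>0$ and $\delta=\min(1,u/\gamma)$. The flow (6) has the fixed point

$$\bar\zeta_x=\frac{\gamma}{\gamma+b_x}.$$

Adding or removing one operator at $x$ changes $\bar\zeta_x$ by at most $\delta$. Indeed, the change has modulus $\gamma|\chi_x|/|(\gamma+b_x)(\gamma+b_x')|\le u/\gamma$, and both values lie in the disc $|z-\frac12|\le\frac12$. In particular,

$$|1-\bar\zeta_x|\le\delta k_x.\tag{8}$$

### 3.1 Any interaction strength

Fix $r\ge r_0$ and put $\eta=\delta r^2$. We choose the gauge

$$\xi_x=|\zeta_x-\bar\zeta_x|,\qquad Z=k+2r^2\sum_x\xi_x,\qquad h=r^k\exp\Big(r^2\sum_x\xi_x\Big),\qquad\Lambda=\frac{\gamma Z}2.\tag{9}$$

**Theorem 1.** *Suppose that for some $0<\theta\le1$,*

$$(1+2\eta)\Big[\frac Fre^{\eta}+Je^{2\eta}+\kappa r^2e^{4\eta}\Big]\le(1-\theta)\frac\gamma2.\tag{10}$$

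*Then, for every $M$ and $t$:*

1. *$\mathbb EX=G(\lambda_0,t)$, and $|X|\le h_0\le(re^\eta)^{k_0}$ on every path.*
2. *The mean number of rings is at most $1/\theta$.*
3. *$G(\lambda_0,t)$ has a limit, and differs from it by at most $2h_0e^{-\theta\gamma t/2}$. The limit is the same for all initial states of finite radius.*

*Proof.* Each operator added or removed multiplies $h$ by at most $r^{\pm1}e^\eta$. Including mirror images, the five jump types at site $x$ therefore have rates at most

$$k_x\frac Fre^\eta,\quad k_xJe^{2\eta},\quad2|1-\zeta_x|Fre^\eta,\quad2|1-\zeta_x|Jr^2e^{2\eta},\quad2|1-\zeta_x|\kappa r^4e^{4\eta}.$$

By (8), $\sum_x(k_x+2r^2|1-\zeta_x|)\le(1+2\eta)Z$. So (10) bounds the total jump rate by $(1-\theta)\Lambda$. This proves (5). It also shows that each ring ends the path with probability at least $\theta$, which gives part 2.

Along the flow, $\dot\xi_x=-(\gamma+\mathrm{Re}\,b_x)\xi_x\le-\gamma\xi_x$. Hence

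$$\mathrm{Re}\Big[\Lambda-V+\frac{d\ln h}{d\tau}\Big]\le\frac{\gamma Z}2-\frac{\gamma k}2-\gamma r^2\sum_x\xi_x=0,$$

and $|\Omega|\le1$. Condition (10) implies $F/r+J<\gamma/2$, so $R(s)\le r$ and $|G|\le h$ by Lemma 1. Lemma 2 and (8) now give part 1.

For part 3, define $y=1$ when $k\ge1$, $y=1-e^{-Z/2}$ when $k=0$, and $y=0$ once the path has ended. If $k=0$, then

$$|G-1|\le\sum_x|1-\zeta_x|\langle\hat n_x\rangle\le Z/2\le h-1.$$

So on a surviving path, two states of radius $r$ give values of $G/h$ that differ by at most $2y$.

When $k\ge1$, the mean rate of change of $y$ is at most $-\theta\Lambda\le-\theta\gamma/2$. When $k=0$, the flow contributes $-\Lambda(1-y)$ and the rings at most $\Lambda(1-\theta-y)$. Their sum is $-\theta\Lambda\le-\theta\gamma y/2$. Thus $\mathbb Ey(t)\le e^{-\theta\gamma t/2}$.

By part 1, two initial states of radius $r$ give moments at time $t$ that differ by at most $2h_0e^{-\theta\gamma t/2}$. Taking these states to be $\rho(0)$ and $\rho(s)$ proves convergence. Any state of finite radius acquires radius $r$ after a finite time, by Lemma 1, so it has the same limit. ∎

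An average over $(h_0/\varepsilon)^2$ paths has root-mean-square error at most $\varepsilon$. The mean cost of a path is polynomial in $k_0$ and $1/\theta$. Letting $t\to\infty$ gives an unbiased estimator of the steady state.

For $\kappa=0$ and $u>0$, take $\eta=1/5$. The left side of (10) is then at most $3.824F\sqrt\delta+2.089J$. So the theorem holds with $\theta=1/25$ whenever $r_0^2\le1/(5\delta)$ and

$$8F\sqrt\delta+5J\le\gamma.\tag{11}$$

Since $\delta\le1$, this includes $U\gg\gamma$, where the empirical rule of [6] fails.

For one weakly nonlinear mode, (11) reads $|U|F^2\le\gamma^3/64$, which allows arbitrarily large occupations. Classical bistability, with its slow relaxation, first appears at $|U|F^2=\gamma^3/(3\sqrt3)$ [20]. Our condition holds for every detuning and is within a factor of 13 of that pump power. At strong drive, however, the empirical region of [6] is larger than (11).

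### 3.2 Any hopping strength

Theorem 1 requires $J<\gamma/2$, because random hops ignore interference. To keep the interference, we solve (4) deterministically in a weighted $\ell^2$ norm. The weights adapt the Combes–Thomas estimate and the convolution condition used for Lieb–Robinson bounds [21].

**Theorem 2.** *Let $\kappa=0$, and let the sites lie in $\mathbb Z^d$ with nearest-neighbour hopping. There is a constant $c_d>0$, depending only on $d$, with the following property. If*

$$\delta\,\max\big(r_0^2,F^2/\gamma^2\big)\,(1+J/\gamma)^{d+1}\le c_d,\tag{12}$$

*then every normally ordered moment approaches a limit as $O(e^{-\gamma t/8})$. At any time it can be computed within $\varepsilon$ in $\mathrm{poly}(1/\varepsilon)$ operations, up to a logarithm of the largest coefficient of $H/\gamma$. The degree of the polynomial depends only on $d$ and $J/\gamma$. All constants are independent of $M$ and $t$.*

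*Proof.* **Words.** Write a monomial as an ordered word $w=z_1\cdots z_k$, whose letter $z_i$ is $a_{x_i}$ or $a^\dagger_{x_i}$. Let $g_w$ be the value of $G$ with these powers and with $\zeta=\bar\zeta$. Then $v=0$ in (4).

After a jump, the old $\zeta$ differs from the new $\bar\zeta$ by at most $\delta$, at one or two sites. Since $\kappa=0$, adding a pair $a^\dagger_xa_x$ does not alter $\bar\zeta$. We can therefore close the equations with the Taylor series

$$G(p,q,\zeta)=\sum_{j}\prod_x\frac{(\zeta_x-\bar\zeta_x)^{j_x}}{j_x!}\;G(p+j,q+j,\bar\zeta),\tag{13}$$

which converges absolutely by Lemma 1.

Assign each jump of type (i) or (ii) to the letter concerned. Share each amplitude of type (iii) or (iv) equally among the $k_x$ letters at $x$. By (8), a share is at most $\delta F$ or $\delta|\omega_{xy}|$.

Every term now replaces one letter $z_i$ by a block: letters at $x_i$, followed by letters at one neighbour, in a fixed order. A *plain removal*, with no pairs added, shortens the word. A *plain move* preserves its length. All other terms lengthen it.

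**Norms.** Fix a site $x_0$, use the $\ell^1$ distance, and put

$$\mu=\frac{\gamma}{20d(\gamma+J)},\qquad\phi(n)=(1+\mu n)^d,\qquad W(w)=\prod_{i=1}^k\phi(|x_i-x_{i-1}|),$$

$$\|g\|_{k,\ell}^2=\sum_{|w|=k}|g_w|^2\,W(w)^{-2\ell}\quad(\ell=1,2),\qquad S=\sum_{y\in\mathbb Z^d}\phi(|y|)^{-2}.$$

Then $S=O_d\big((1+J/\gamma)^d\big)$. Replacing a letter by a nonempty block changes $W^\ell$ by a factor of at most $e^{4d\mu}\le2$, in either direction. We bound the terms at a fixed position $i$.

*Plain move.* This is anti-Hermitian in the unweighted norm. In the weighted norm, its Hermitian part has entries of modulus at most $|\omega_{xy}|\sinh4d\mu$. The Schur test bounds that part by $J\sinh4d\mu\le\gamma/4$, and the whole operator by $2J$.

*Plain removal.* Let $n_1,n_2$ be the distances from $x_i$ to $x_{i-1}$ and $x_{i+1}$. Then

$$\frac{\phi(|x_{i+1}-x_{i-1}|)}{\phi(n_1)\phi(n_2)}\le\frac{2^d}{\phi(\min(n_1,n_2))}.$$

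Raise this to the power $2\ell$ and sum over the site and kind of the removed letter. The sum is at most $4\cdot16^dS$. For the last letter it is at most $2S$. So the norm is at most $DF$, where $D=2\cdot4^d\sqrt S$.

*Lengthening terms.* Fix the jump type and the numbers of added pairs, and apply the Schur test. Apart from the factors $\delta^j/j!$ from (13), types (i)–(iv) have norms at most $\sqrt2F$, $2J$, $2\delta F$ and $4\delta J$. The $\sqrt2$ arises because a removal forgets the kind of the letter. The last two bounds include mirror images. The terms that add $n$ letters thus have total norm at most $P_n$, where, with $\eta=\delta\varrho^2$,

$$P(\varrho)=\sum_{n\ge1}P_n\varrho^n=\frac F\varrho\big[\sqrt2(e^\eta-1)+2\eta e^\eta\big]+2J\big[e^{2\eta}-1+2\eta e^{2\eta}\big].$$

For $\eta\le1/10$, this is at most $\eta(4F/\varrho+10J)$.

Since $\mathrm{Re}\,V=\gamma k/2$, the norms $y_k=\|g\|_{k,\ell}$ satisfy, for $k\ge1$ and almost every time,

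$$\dot y_k\le k\Big[-\frac\gamma4y_k+DFy_{k-1}+\sum_{n\ge1}P_ny_{k+n}\Big].\tag{14}$$

Put $Q(\varrho)=DF/\varrho+P(\varrho)$ and $r=D\max(r_0,16F/\gamma)$. For small enough $c_d$, condition (12) implies $640\,\delta r^2(1+J/\gamma)\le1$. It follows that

$$Q(r)\le\gamma/8,\qquad Q(2r)\le\gamma/8.\tag{15}$$

**Comparison.** The infinite system (14) obeys a comparison principle. Suppose that $e_k$ satisfies (14), with $e_0\le0$, $e_k(0)\le0$, and $|e_k|\le\varrho_0^k$ for $k\ge1$ on the interval considered. Lemma 1 supplies such a $\varrho_0$ in each use below.

Let $\dot\varrho=\varrho\,(Q(\varrho)+\gamma)$ with $\varrho(0)=2\varrho_0$, and let $\epsilon>0$. Only finitely many $e_k$ can reach the barrier $\epsilon\varrho^k$. At a first contact, the barrier would be rising strictly faster than $e_k$, which is impossible. Letting $\epsilon\to0$ gives $e_k\le0$ for as long as $\varrho$ exists. The argument can be restarted with the same $\varrho_0$, so it covers the whole interval.

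Initially $\|g\|_{k,1}\le(\sqrt{2S}\,r_0)^k\le r^k$. By (15), $r^k$ is a supersolution. Hence

$$\|g(t)\|_{k,1}\le r^k\quad\text{for all }t.\tag{16}$$

The norms of $g(t+s)-g(t)$ also obey (14), with $y_0=0$. The supersolution $2r^ke^{-\gamma t/8}$ then proves exponential convergence.

**Truncation.** Keep the words with $2^kW(w)\le\mathcal B$. Let $\tilde g$ solve the equations with all other components set to zero. The operator bounds above survive this projection.

By (16), the discarded part of $g$ has $(k,2)$-norm at most $(2r)^k/\mathcal B$. The error on the kept words starts at zero. It obeys (14) with $\ell=2$ and an added source of at most $k(2J+\gamma/8)(2r)^k/\mathcal B$. By (15), $(1+16J/\gamma)(2r)^k/\mathcal B$ is a supersolution. Therefore, for all $t$,

$$\|g-\tilde g\|_{k,2}\le(2+16J/\gamma)\,(2r)^k/\mathcal B.\tag{17}$$

Expand the required monomial $w$ by (13), placing each new pair beside a letter at the same site. This leaves $W$ unchanged. By (8) and (17), the error in the moment is at most

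$$W(w)^2\,(2+16J/\gamma)\,\big(2re^{4\delta r^2}\big)^{k_0}/\mathcal B .$$

So $\mathcal B=O(1/\varepsilon)$ suffices. The same expansion transfers exponential convergence to the moment.

Kept words have length at most $\log_2\mathcal B$, and at most $\mathcal B^2\sum_{|w|=k}W^{-2}\le\mathcal B^2(2S)^k$ of them have length $k$. Their number is thus polynomial in $\mathcal B$. They can be listed letter by letter, since every prefix of a kept word is kept. By convergence, we need only integrate to time $O(\gamma^{-1}\ln\mathcal B)$. Exponentiating the finite matrix by scaling and squaring gives the stated cost. ∎

As $\delta\le1$, one fixed drive strength, depending only on $\gamma$, $J$ and $d$, is admissible for all interaction strengths and lattice sizes.

## 4. Quantum dynamics

We now drop every condition on the parameters. This includes closed lattices, and also the driven two-boson absorber without linear loss that serves as the master-equation example in [1]. The weight can now grow, so we discard paths that become too large and bound the bias.

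With $R(s)$ from Lemma 1, define

$$\sigma=\min(2,ut),\qquad\psi=2\sigma\big(FR+JR^2+\kappa R^4\big),\qquad I=\int_0^t\psi\,ds,\qquad\nu=\tfrac12e^{2Jt}\big(e^{11I}-1\big).$$

Along a path, $R$ and $\psi$ are evaluated at $s=t-\tau$.

Let $N$ count all arrivals of operators at sites. It starts at $k_0$, and jumps (i)–(v) increase it by $0,1,1,2,4$ respectively. Thus $k\le N$. For $0<\varepsilon<1$, choose

$$h=R^k,\qquad\Lambda=k(F/R+J)+\psi N,\qquad K(\tau)=K_0\exp\int_0^\tau(2J+11\psi)\,d\tau',\tag{18}$$

with $K_0=k_0+4\ln(1/\varepsilon)$. Set $X=0$ if $N$ ever exceeds $K$.

**Theorem 3.** *For all parameters, every $M$ and every $t$,*

$$|\mathbb EX-G(\lambda_0,t)|\le\varepsilon R(t)^{k_0},\qquad|X|\le R(t)^{k_0}\big(e^{k_0/4}/\varepsilon\big)^{\nu}.\tag{19}$$

*The mean number of rings is $O(K_0)$. Hence, for fixed $t$ and $k_0$, a root-mean-square error $2\varepsilon R(t)^{k_0}$ costs $\varepsilon^{-2-2\nu}\,\mathrm{polylog}(1/\varepsilon)$ operations. The bounds are uniform in $M$, the $U_x$ and the detunings.*

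*Proof.* The flow gives $d|1-\zeta_x|/d\tau\le|b_x|\le uk_x$. Each arrival at $x$ contributes at most $t$ to $\int k_x\,d\tau$. Moreover $|1-\zeta_x|\le2$, and $\zeta_x=1$ on unvisited sites. Therefore

$$\sum_x|1-\zeta_x|\le\sigma N.$$

Jumps (i) and (ii) have total rates at most $kF/R$ and $kJ$. Jumps (iii)–(v) together have rate at most $\psi N$. This proves (5).

Since $d\ln h/d\tau=-k(F/R+J-\gamma/2)$, equation (6) gives $d\ln|\Omega|/d\tau\le\psi N$. Let $T$ be the first time that $N>K$. Up to $\min(T,t)$,

$$\ln|\Omega|\le\int_0^t\psi K\,d\tau\le\frac{K_0}{11}e^{2Jt}\big(e^{11I}-1\big)\le\frac{K_0\nu}4 .$$

With Lemma 1, this proves the bound on $|X|$. On the same interval $\Lambda\le K(F/R+J+\psi)$, which bounds the mean number of rings.

Lemma 2 now applies at $\min(T,t)$. It bounds the bias by $h_0\,\mathbb E\big[|\Omega(T)|;\,T\le t\big]$.

To estimate this, put $\Psi=|\Omega|e^{(N-K)/4}$. Before $T$, the mean rate of change of $\Psi$ is at most $\Psi$ times

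$$\psi N-\tfrac14\dot K-\Lambda+\frac{kF}R+kJe^{1/4}+e\psi N\ \le\ K\Big[(e^{1/4}-1)J+e\psi-\tfrac14(2J+11\psi)\Big]\ \le\ 0 .$$

So $\Psi$ is a supermartingale up to $T$. At that time $|\Omega|\le\Psi$. Hence

$$\mathbb E\big[|\Omega(T)|;\,T\le t\big]\le\Psi(0)=\varepsilon .$$

Finally, averaging $\varepsilon^{-2}(e^{k_0/4}/\varepsilon)^{2\nu}$ paths reduces the statistical error to $\varepsilon R(t)^{k_0}$. Uniformity in $U_x$ follows from $\sigma\le2$. ∎

For a closed Bose–Hubbard lattice,

$$I=\min\big(2r_0^2,\;ur_0^2t\big)\,\big(e^{2Jt}-1\big).$$

The exponent therefore stays finite as $U\to\infty$ at fixed filling. It also stays finite as the filling grows at fixed mean-field energy $ur_0^2$. It does grow doubly exponentially with $t$, so the theorem controls the scaling with accuracy and size rather than long-time behaviour.

## 5. Strategies and future developments

Reference [1] proposed optimizing the gauge, the basis and the sampling. Each has a definite role here.

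The **gauge** must dominate the exact moments and keep the weight bounded. These two conditions can be checked before any simulation is run. They take the place of the conjectured rules of [1], which we have not settled for the original forward equations.

The **basis** includes the factors $\zeta^{\hat n}$, which absorb the Kerr interaction. This is why no bound deteriorates as $U\to\infty$.

The **sampling** follows one observable, so sites that the path never visits contribute no noise. The price is a separate run for each moment.

Some restriction on the all-time results is to be expected. With sufficiently strong controlled hopping and drive, local occupations of lossy Kerr lattices are BQP-hard to compute [12]. Our constants, especially $c_d$, are conservative, and we report no numerical tests.

The results do not cover imaginary-time evolution, thermal reservoirs or atom–molecule conversion. Thermal and squeezed states have moments that grow factorially, so the next step is to extend Lemma 1 and the basis (3) to them.
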